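\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{{\rm E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tr}{\mathop{\rm tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Recovering the shape of a high-dimensional distribution from multiscale geometric features}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many descriptors of a data cloud record how the cloud looks from a few of its own points, called anchors. Examples are distance profiles, and the $Z_1$-$Z_2$-plots and depth quantile functions of Chandler and Polonik. We study when such descriptors determine a distribution on $\R^d$ up to a rigid motion.

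If the distance information is refined in repeated passes over the data, then $12\log_2 d+8$ random anchors determine every density. For finite point clouds, the number of anchors has to grow linearly in $d$. With a single pass, fewer than $\lfloor\sqrt d\rfloor$ anchors do not suffice, even for uniform distributions on smooth convex bodies, although one anchor suffices for an open and dense set of densities. Finally, the full matrix of depth quantile functions determines every positive Lipschitz density, while the averaged functions used in applications do not.
\end{abstract}

\section{Introduction}
A common way of describing a high-dimensional data cloud is to record how it looks from a few of its own points. Seen from one point, the cloud is a distribution of distances, the distance profile (M\'emoli 2011, Dubey et al.\ 2024). Seen from two points, it is a planar scatterplot. This is the $Z_1$-$Z_2$-plot of Chandler and Polonik (2018), which they condense into a depth quantile function. Such features need no coordinates and cover all scales at once, and depth quantile functions can be estimated at a rate that is free of the dimension.

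The purpose of these features is to convey the \emph{shape} of the underlying distribution, that is, the distribution up to a rigid motion. This paper asks whether they do. The difficulty is that the features come without labels: we are not told where the viewing points, or \emph{anchors}, are located. With $d+1$ anchors in $\R^d$ this difficulty disappears, because a point is determined by its distances to them. The question is whether far fewer anchors suffice. We obtain the following answers.\\[5pt]
(i) If the features are refined in repeated passes over the data, then $12\log_2d+8$ anchors determine the shape of \emph{every} density on $\R^d$. No smoothness, moment or genericity condition is needed.\\[3pt]
(ii) Repeated passes are essential. With one pass, at least $\lfloor\sqrt d\rfloor$ anchors are needed, even for smooth convex bodies.\\[3pt]
(iii) For an open and dense set of densities, one anchor and one pass suffice in every dimension.\\[3pt]
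(iv) The matrix of all depth quantile functions determines the shape of every positive Lipschitz density. Averaging its rows can lose this information.\\[5pt]
The idea behind (i) is as follows. A pass over the data reveals the local means around the anchors. These means can serve as further anchors in the next pass, and so on. The points produced in this way span a subspace $W$, on which we thus have coordinates. In general $W\ne\R^d$; for a spherically symmetric distribution, say, we never leave the span of the anchors. We show that, with logarithmically many anchors, symmetry is the \emph{only} possible reason for $W\ne\R^d$. Any other reason would force a certain integer, which is at most $d^3$, to double with every four new anchors.

To our knowledge, the earlier completeness results for a fixed number of anchors in general dimension concern finite point clouds. They either assume general position (Boutin and Kemper 2004) or use at least $d-1$ points at a time (Delle Rose et al.\ 2023, Widdowson and Kurlin 2023). For point clouds a linear number cannot be avoided, by a theorem of Cai et al.\ (1992). Thus (i) establishes an exponential gap between point clouds and densities.

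Section~\ref{views} defines the features. Results (i) and (ii) are stated in section~\ref{number}, result (iii) in section~\ref{generic}, and result (iv) in section~\ref{dqf}. Section~\ref{relations} relates them to other work, and section~\ref{open} lists what remains open. Section~\ref{proofs} contains the proofs.

\section{Anchors, views and depth quantile functions}\label{views}
Let $d\ge2$, and let $X,X_1,X_2,\ldots$ be iid from a distribution $F$ on $\R^d$. Two distributions are \emph{congruent} if a rigid motion, possibly including a reflection, maps one to the other.

Fix anchors $\bx=(x_1,\ldots,x_k)$. For $y\in\R^d$, let $c_0(y)$ be the matrix of pairwise distances between $x_1,\ldots,x_k,y$. One \emph{pass} refines this description of $y$ by recording how far from $y$ the points of each description are:
\begin{align}\label{pass}
c_{r+1}(y)=\Big(c_r(y),\ \text{law of }\big(\|X-y\|,\,c_r(X)\big)\Big).
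\end{align}
With the weak topology on laws, $c_r$ takes values in a Polish space and is continuous in $(\bx,y)$. The \emph{view} after $r$ passes, and its distribution for random anchors, are
$$V_r(\bx)=\big(c_r(x_1),\ldots,c_r(x_k)\big),\qquad \V_{k,r}(F)=\text{law of }V_r(X_1,\ldots,X_k).$$
Congruent distributions have the same $\V_{k,r}$. For a sample of size $n$, a pass runs once through the $n^2$ pairwise distances, and the dimension enters only when these are computed.

The one-pass view $V_1(\bx)$ amounts to the distances between the anchors together with the joint law of $\|X-x_1\|,\ldots,\|X-x_k\|$. For $k=1$, this is the \emph{distance profile} at $x_1$.\\[5pt]
{\em The features of Chandler and Polonik.} For $x\in\R^d$ and a unit vector $u$, the population \emph{$Z_1$-$Z_2$-plot} at $(x,u)$ is the law of
$$Z_1=\langle X-x,u\rangle,\qquad Z_2=\big(\|X-x\|^2-Z_1^2\big)^{1/2}.$$
Fix an opening angle in $(0,\pi)$, and a distribution $G$ on $\R$ with a positive continuous density. Consider the circular cone with this angle and tip $x+su$ whose axis passes through $x$. The hyperplane through $x$ with normal $u$ cuts it into two parts, and $d_{x,u}(s)$ is the smaller of their $F$-masses. The \emph{depth quantile function} $q_{x,u}$ is the quantile function of $d_{x,u}(S)$, $S\sim G$. It is a function of the plot.

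Both features are evaluated at $m_{ij}=(X_i+X_j)/2$ and $u_{ij}=(X_i-X_j)/\|X_i-X_j\|$, which makes them functions of $V_1(X_i,X_j)$. We write $q_{ij}=q_{m_{ij},u_{ij}}$. If $F$ has a positive continuous density $f$, then Lemma~2.2 of Chandler and Polonik (2018) gives
\begin{align}\label{ends}
\lim_{\delta\to0}\frac{q_{x,u}(\delta)}{\delta^d}=c\,f(x),\qquad q_{x,u}(1)=\min_{\pm}P\big(\pm\langle X-x,u\rangle\ge0\big),
\end{align}
where $c>0$ depends only on $d$, $G$ and the angle.

\section{How many anchors are needed?}\label{number}
The following is our main result.

\begin{theorem}\label{log}
Let $F$ and $F'$ have Lebesgue densities on $\R^d$, and let $k\ge12\log_2d+8$. If $\V_{k,r}(F)=\V_{k,r}(F')$ for all $r$, then $F$ and $F'$ are congruent.
\end{theorem}

The proof also shows that, in the absence of continuous symmetries, the features locate every single point.

\begin{corollary}\label{coord}
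Let $F$ have a Lebesgue density, and let $k\ge12\log_2d+8$. If only finitely many rigid motions preserve $F$, then, for almost all anchors, the map $y\mapsto(c_r(y))_{r\ge0}$ is one-to-one on $\R^d$.
\end{corollary}

One pass requires exponentially more anchors.

\begin{theorem}\label{sqrt}
Let $k\ge1$ and $d\ge(k+1)^2$. There are non-congruent distributions $F_+$ and $F_-$ on $\R^d$ with $\V_{k,1}(F_+)=\V_{k,1}(F_-)$. They can be chosen uniform on convex bodies that are arbitrarily close to a ball and have $C^\infty$ boundaries of positive curvature. They can also be chosen with positive, Lipschitz, log-concave densities.
\end{theorem}

\noindent{\sc Remarks.} (i) Theorem~\ref{log} fails without densities. Cai et al.\ (1992) construct non-isomorphic graphs on $O(k)$ vertices that the $(k+1)$-dimensional Weisfeiler--Leman test does not distinguish. A graph on $n$ vertices can be encoded in $\R^{n-1}$ by slightly stretching some edges of a regular simplex. This gives non-congruent point clouds in dimension $O(k)$ with the same $\V_{k,r}$ for all $r$.\\[3pt]
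(ii) Adding independent standard normal noise preserves both congruence and non-congruence. After this step, Theorem~\ref{log} applies to arbitrary distributions.\\[3pt]
(iii) By Theorem~\ref{sqrt}, the law of the distance profile does not determine a smooth convex body if $d\ge4$. The law of the $Z_1$-$Z_2$-plot does not if $d\ge9$, and then neither does the law of $q_{12}$, for any choice of the angle and of $G$.

\section{Distance profiles and $Z_1$-$Z_2$-plots of generic distributions}\label{generic}
The examples in Theorem~\ref{sqrt} are exceptional. To make this precise, let
$$h(x,t)=\E\big[(4\pi t)^{-d/2}e^{-\|X-x\|^2/4t}\big],\qquad t>0,$$
be the Gaussian smoothing of $F$ at scale $t$. We use the following assumptions.\\[5pt]
{\bf (A1)} {\em For some $x$, the functions $t\mapsto\partial_ih(x,t)$, $1\le i\le d$, are linearly independent.}\\[5pt]
{\bf (A2)} {\em For some $x$, these functions together with the functions $t\mapsto\partial_i\partial_jh(x,t)$, $1\le i\le j\le d$, are linearly independent.}

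\begin{theorem}\label{one}
Let $F$ have a Lebesgue density, and let $F'$ be any non-atomic distribution on $\R^d$ that is not congruent to $F$.\\[3pt]
(a) If $F$ satisfies {\bf (A1)}, then the laws of the $Z_1$-$Z_2$-plot at $(m_{12},u_{12})$ under $F$ and $F'$ are mutually singular.\\[3pt]
(b) If $F$ satisfies {\bf (A2)}, then the laws of the distance profile at $X_1$ under $F$ and $F'$ are mutually singular.
\end{theorem}

\noindent{\sc Discussion of {\bf (A1)} and {\bf (A2)}.} The vector $\nabla h(x,t)$ points from $x$ to the local mean at scale $t$. So {\bf (A1)} asks that the local means at different scales do not all lie in a hyperplane through $x$. The stronger assumption {\bf (A2)} holds generically.

\begin{proposition}\label{dense}
The distributions satisfying {\bf (A2)} form a weakly open set. It contains the uniform distribution on every $d$-dimensional convex polytope whose facet normals are not all zeros of one nonzero quadratic form. Assumption {\bf (A2)} holds on an open and dense set of densities in $L_1$, and on an open and dense set of convex bodies in the Hausdorff metric.
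\end{proposition}

\section{Information in the depth quantile functions}\label{dqf}
A depth quantile function does not record the distance between the two data points that define it. Nevertheless, the full matrix determines all these distances.

\begin{theorem}\label{matrix}
Let $F$ and $F'$ have positive Lipschitz densities on $\R^d$, and let $(x_i)$ and $(x_i')$ be dense sequences of distinct points. Let $q_{ij}$ be computed from $F,x_i,x_j$, and $q'_{ij}$ from $F',x'_i,x'_j$. If $q_{ij}=q'_{ij}$ for all $i\ne j$, then one rigid motion maps $F$ to $F'$ and every $x_i$ to $x'_i$.

In particular, if the arrays $(q_{ij})_{i\ne j}$ of infinite iid samples from $F$ and $F'$ have the same law, then $F$ and $F'$ are congruent.
\end{theorem}

In their applications, Chandler and Polonik average each row of the matrix. The population version of such an average is the random function $\E(q_{12}\,|\,X_1)$. No summary of the distribution within a row is always sufficient.

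\begin{theorem}\label{rows}
On $\R^{16}$ there are two non-congruent distributions with positive, Lipschitz, log-concave densities under which the conditional law of $V_1(X_1,X_2)$ given $X_1$, considered as a random measure, has the same distribution. In particular, $\E(q_{12}\,|\,X_1)$ has the same law under both.
\end{theorem}

\section{Relations to other concepts}\label{relations}
\subsection{Reconstruction theorems}
Gromov (1999) showed that a metric measure space is determined by the laws of the distance matrices of samples of all sizes. M\'emoli (2011) used distance profiles to bound the Gromov--Wasserstein distance from below, and M\'emoli and Needham (2022) study when distance distributions determine curves, manifolds and graphs. Theorems~\ref{sqrt} and \ref{one}(b) address this question for Euclidean densities. Panaretos (2009) proved that a density is identifiable from randomly rotated projections of codimension one. In the theory of data depth, the corresponding question is whether a depth function determines the distribution. For halfspace depth it does not (Nagy 2018).

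\subsection{Color refinement}
Recursion (\ref{pass}) is color refinement after marking $k$ points, a standard device in graph isomorphism (see Babai 1981, Cai et al.\ 1992). Chen et al.\ (2022) give a version of color refinement for measures. Pozdnyakov and Ceriotti (2022) showed that without anchors it fails for point clouds in $\R^3$. The use of repeated gradients to detect symmetries is in the spirit of the Laplacian algebras of Mendes and Radeschi (2020), although we do not use their results. The step from a point to its local mean is the mean shift of Fukunaga and Hostetler (1975).

\subsection{Indistinguishable shapes}
Mallows and Clark (1970) found non-congruent convex polygons with the same chord length distribution by rearranging small modifications of a symmetric body. The proof of Theorem~\ref{sqrt} combines this idea with a congruence that depends on a subspace, as in the isospectral manifolds of Gordon (1993). The quartic polynomials in the proof of Theorem~\ref{rows} are those of Ferus et al.\ (1981); see also Radeschi (2014).

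\section{Discussion of open questions}\label{open}
{\it Number of anchors.} For one pass, the number of anchors needed for all densities lies between $\lfloor\sqrt d\rfloor$ and $d+1$. We do not know its order. For repeated passes we have no lower bound that grows with $d$, and a bounded number may suffice.

{\it Estimation.} All our results concern population quantities. Theorem~\ref{log} does not bound the number of passes, and its proof uses analytic continuation. It therefore gives no rate for estimating the shape from a sample.

\section{Proofs}\label{proofs}
We first set up the algebra behind Theorem~\ref{log}. Let $T$ be a real analytic function on $\R^d$. For $p\ge0$ and $w_0,\ldots,w_p\in\R^d$, define the symmetric $q$-linear form
$$T_q(w_0;w_1,\ldots,w_p)=\nabla^{p+q}T(w_0)(w_1,\ldots,w_p,\cdot,\ldots,\cdot).$$
We regard $T_1$ as a vector and $T_2$ as a symmetric matrix.

A \emph{vector term} in $x_1,\ldots,x_j$ is an expression built from these variables by repeatedly forming rational linear combinations and applying $T_1$. A \emph{matrix term} is a rational linear combination of products of matrices $T_2(\tau_0;\tau_1,\ldots,\tau_p)$, where the $\tau_i$ are vector terms. The empty product $I$ is allowed. There are countably many terms, and each is an analytic function of $\bx$. Let $W_j=W_j(\bx)$ and $\M_j=\M_j(\bx)$ be the real linear spans of the values of the vector terms and the matrix terms in $x_1,\ldots,x_j$, respectively. We note four facts.\\[5pt]
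(T1) If $B$ is a matrix term and $\tau$ is a vector term, then $B^\top$ is a matrix term and $B\tau$ is a vector term. So $\M_j$ is an algebra closed under transposition. It is therefore semisimple, and its minimal central idempotents are orthogonal projections. It leaves $W_i$ and $W_i^\perp$ invariant for $i\ge j$.\\[3pt]
(T2) By the chain rule and induction, the Jacobian of a vector term with respect to any $x_a$ is a matrix term.\\[3pt]
(T3) For almost all $\bx$, no nonzero element of $\M_j$ vanishes on $W_{j+1}$. Indeed, the elements vanishing there form a two-sided ideal. If it is nonzero, it contains a minimal central idempotent $e$, and $ex_{j+1}=0$. Given $x_1,\ldots,x_j$, this confines $x_{j+1}$ to finitely many proper subspaces.\\[3pt]
(T4) Since minors are analytic, each of $\dim W_j$ and $\dim\M_j$ is maximal on an open set of full measure.\\[5pt]
Put $J=4\lfloor3\log_2d\rfloor+6$, and let $\Omega(T)\subset(\R^d)^J$ be the set on which $\dim W_J$ is maximal. Write $N=W_J^\perp$. The next two lemmas are proved in section~\ref{technical}. The first contains the doubling argument. The second says that the values of the terms at a single point determine $T$.

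\begin{lemma}\label{flat}
For $\bx\in\Omega(T)$ and $w\in W_J$, the form $\nabla^3T(w)$ vanishes on $N\times N\times N$.
\end{lemma}

\begin{lemma}\label{unique}
Let $T,T'$ be real analytic, $\bx\in\Omega(T)$ and $\bx'\in\Omega(T')$. Let a prime on a term indicate that it is formed with $T'$. Suppose that an orthogonal matrix $U$ satisfies
$$U\tau(\bx)=\tau'(\bx')\quad\text{and}\quad UB(\bx)U^\top=B'(\bx')$$
for all vector terms $\tau$ and matrix terms $B$ in $J$ variables. Then $T'(Uy)-T(y)$ does not depend on $y$.
\end{lemma}

\subsection{Proofs of Theorem~\ref{log} and Corollary~\ref{coord}}
{\sc Proof of Theorem~\ref{log}.} Let $T(y)=\E e^{-\|X-y\|^2/2}$, and define $T'$ from $F'$ in the same way. These functions are real analytic, vanish at infinity, and determine $F$ and $F'$. We will find $\bx,\bx'$ and $U$ as in Lemma~\ref{unique}. Note that $k\ge J+2$.

Write $c=(c_r)_{r\ge0}$. Call a quantity depending on $(\bx,y)$ \emph{observable} if it is given by one and the same Borel function of $c(y)$ under $F$ and under $F'$. By (\ref{pass}), $c(y)$ determines the law of $(\|X-y\|,c(X))$. Hence, if a Borel function of $\|X-y\|$ and of observables at $X$ and at $y$ is integrable in $X$, then its expectation over $X$ is observable. Since $V_{r+1}$ determines $V_r$, the hypothesis implies that observables evaluated at the random anchors have the same joint law under $F$ and $F'$.\\[5pt]
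{\em Step 1: An origin.} The function $T$ is observable. Choose $\epsilon>0$ so small that the bounded sets $\{T>\epsilon\}$ and $\{T'>\epsilon\}$ have positive mass under $F$ and $F'$, respectively. Let $\E_\epsilon$ denote expectation given $T(X)>\epsilon$. Translate each of the two distributions so that $\E_\epsilon X=0$. With $g(y)=\E_\epsilon\|X-y\|^2$, the quantities
$$\|y\|^2=g(y)-\tfrac12\E_\epsilon g(X)\quad\text{and}\quad\|x_a\|^2=\E_\epsilon\big(\|X-x_a\|^2-\|X\|^2\big)$$
are observable. By polarization, so are $\langle x_a,y\rangle$ and $\langle x_a,x_b\rangle$, and $\langle X,y\rangle$ may be used inside expectations.\\[5pt]
{\em Step 2: Inner products of vector terms are observable.} Call a vector \emph{accessible} if it has the form $\sum_a\alpha_ax_a+\E[\phi(X)X]$, where $\phi$ and the $\alpha_a$ are observable and the $\alpha_a$ do not depend on $y$. If $w,\tilde w$ are accessible, then Step~1 shows in turn that $\langle w,y\rangle$, $\langle w,x_a\rangle$ and $\langle w,\tilde w\rangle$ are observable. Differentiating under the expectation gives
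$$T_1(w_0;w_1,\ldots,w_p)=\E\Big[e^{-\|X-w_0\|^2/2}\Big(\pi_0\cdot(X-w_0)+\sum_{i=1}^p\pi_iw_i\Big)\Big],$$
where the $\pi_i$ are fixed polynomials in the numbers $\langle X-w_0,w_l\rangle$ and $\langle w_l,w_{l'}\rangle$. So $T_1$ maps accessible vectors to an accessible vector. By induction, all vector terms are accessible.\\[5pt]
{\em Step 3: An anchor can imitate a normal vector.} Let $Z$ be standard normal in $\R^d$. We show that for each $D$ there is an observable $\omega_D(y)$, not depending on the anchors, such that
\begin{align}\label{cubature}
\E\big[p(X)\,\omega_D(X)\big]=\E p(Z)\quad\text{for all polynomials $p$ of degree at most $D$.}
\end{align}
Let $d\mu(z)=e^{-\|z\|^2}dF(z)$, and put $Kp(y)=\int(1+\langle y,z\rangle)^Dp(z)\,d\mu(z)$. Since $F$ has a density, the $L_2(\mu)$ inner product is non-degenerate on the polynomials of degree at most $D$. The kernel equals $\sum_{|\alpha|\le D}b_\alpha y^\alpha z^\alpha$ with all $b_\alpha>0$, so $K$ is symmetric and positive definite on this space.

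The function $p_0(y)=\E(1+\langle y,Z\rangle)^D$ is a polynomial in $\|y\|^2$, and $K$ preserves observability. For $\eta>0$ small enough for both $F$ and $F'$, the series
$$\phi=K^{-1}p_0=\eta\sum_{i\ge0}(I-\eta K)^ip_0$$
converges pointwise. So $\phi$ is observable. Comparing coefficients in $K\phi=p_0$ gives (\ref{cubature}) with $\omega_D(y)=\phi(y)e^{-\|y\|^2}$.\\[5pt]
{\em Step 4: Matching the algebras.} Let $\Gamma$ be the array of all inner products of vector terms in $X_1,\ldots,X_{J+1}$, and put $Y=X_{J+2}$. Let $\Xi$ be the array of all $\omega_D(Y)$ and all $\langle BY,Y\rangle$, where $B$ is a matrix term in $X_1,\ldots,X_J$. By Steps 2 and 3, $(\Gamma,\Xi)$ has the same law under $F$ and $F'$. We can therefore fix a value of $\Gamma$ with the following properties. Given this value, $\Xi$ has the same conditional law under $F$ and $F'$. Moreover, under both, almost surely the first $J$ anchors lie in the respective set $\Omega$, and the conclusion of (T3) holds for $j=J$. From now on we condition on this value. The anchor $Y$ keeps its law and stays independent of the other anchors.

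By (T3), a linear combination $B$ of matrix terms in $J$ variables vanishes if and only if $\langle B\tau,\tilde\tau\rangle=0$ for all vector terms $\tau,\tilde\tau$ in $J+1$ variables. This is decided by $\Gamma$. Hence all the algebras $\M_J$ that can occur, under $F$ or $F'$, are isomorphic. The isomorphism matches the values of each matrix term, and it commutes with transposition. In particular, the minimal central idempotents $e_1,\ldots,e_p$ are fixed linear combinations of matrix terms.

Their ranks $d_1,\ldots,d_p$ as matrices on $\R^d$ may still be random. However, $\|e_iY\|^2=\langle e_iY,Y\rangle$ is a function of $\Xi$. By (\ref{cubature}), the vector $(\|e_iZ\|^2)_{i\le p}$, with $Z$ independent of the anchors, has the same moments under $F$ and $F'$. Near zero, its moment generating function is $\E\prod_i(1-2t_i)^{-d_i/2}$, and this determines the law of $(d_1,\ldots,d_p)$. So there are anchors $\bx$ for $F$ and $\bx'$ for $F'$ that have all the properties above and the same ranks.\\[5pt]
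{\em Step 5: The congruence.} A module over a semisimple algebra is determined up to isomorphism by the ranks of the minimal central idempotents. So the two actions of $\M_J$ on $\R^d$ are isomorphic. Since $\Gamma$ is the same, $\tau(\bx)\mapsto\tau'(\bx')$ extends to an isometric module isomorphism $W_J\to W'_J$. Subtracting ranks shows that there is also a module isomorphism $L:N\to N'$. As both actions respect transposition, $L^\top L$ commutes with $\M_J$. Thus $L(L^\top L)^{-1/2}$ is an isometric module isomorphism.

The two isometries combine to a matrix $U$ as in Lemma~\ref{unique}. Since $T$ and $T'$ vanish at infinity, $T'\circ U=T$. Hence $U$ maps $F$ to $F'$. \hfill$\square$\\

\noindent{\sc Proof of Corollary~\ref{coord}.} Choose the origin as in Step 1. Let $U$ equal $I$ on $W_J$ and $-I$ on $N$. It fixes all vector terms and commutes with $\M_J$. By Lemma~\ref{unique} with $T'=T$, it almost surely preserves $F$. It also fixes $X_1$, and almost surely no nontrivial symmetry of $F$ does. Hence $W_J=\R^d$, and the observables $\langle\tau,y\rangle$ determine $y$. \hfill$\square$

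\subsection{Proof of Theorem~\ref{sqrt}}
We carve a frame and an orientation of $\R^{k+1}$ into the unit ball, in such a way that $k$ anchors cannot tell whether the frame is positively oriented.

Let $m=k+1$, and write $\R^d=\R^{m\times m}\oplus\R^{d-m^2}$. The group $O(m)$ acts by left multiplication on the first summand and trivially on the second. Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$. Define subsets $M_1,\ldots,M_L$ of the unit sphere, $L=3m-1$, as follows. The first $m$ are the points $e_ie_1^\top$. The next $2m-2$ are the spheres
$$\{we_j^\top:\|w\|=1\}\quad\text{and}\quad\{w(e_1+e_j)^\top/\sqrt2:\|w\|=1\},\qquad j=2,\ldots,m.$$
The last one depends on a sign:
$$M_L^\pm=\{g/\sqrt m:\ g\in O(m),\ \det g=\pm1\}.$$
These are disjoint compact submanifolds. Let $\chi$ be smooth on $[0,\infty)$ with $\chi(0)=1$, strictly decreasing on $[0,r_0]$ and zero beyond $r_0$. On the unit sphere put $\eta_l=l\,\chi({\rm dist}(\cdot,M_l)^2)$, using geodesic distance. For small $r_0$, the $\eta_l$ are smooth, and their supports are disjoint and miss some pair of antipodal points. Define
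$$\rho_\pm(x)=\|x\|\Big(1+\epsilon\sum_{l=1}^L\eta_l\big(x/\|x\|\big)\Big),\qquad K_\pm=\{\rho_\pm\le1\}.$$
For small $\epsilon>0$, the Hessian of $\rho_\pm^2$ is at least $I$ away from the origin. So $K_\pm$ is a convex body with smooth boundary of positive curvature.

Let $F_\pm$ have density $f_\pm=\psi\circ\rho_\pm$, where $\psi(t)$ is a multiple of ${\bf 1}(t\le1)$ or of $e^{-t^2/2}$. Because the supports are disjoint, $f_\pm=a+b_\pm$, where
$$a(x)=\psi\Big(\|x\|\big(1+\epsilon\textstyle\sum_{l\le m}\eta_l\big)\Big),\qquad b_\pm(x)=\psi\Big(\|x\|\big(1+\epsilon\textstyle\sum_{l>m}\eta_l\big)\Big)-\psi(\|x\|).$$
The function $a$ depends only on $\|x\|$ and the first column of $x$. Also, $b_-(Rx)=b_+(x)$ for every reflection $R\in O(m)$. In particular, the two normalizing constants agree.\\[5pt]
{\em The views have the same law.} For almost all $\bx$, the first columns of $x_1,\ldots,x_k$ span a hyperplane of $\R^m$. Let $R$ be the reflection in this hyperplane, and put $\Phi(\bx)=(Rx_1,\ldots,Rx_k)$. The map $\Phi$ fixes the first columns and, given these, acts orthogonally on the other coordinates. So it is an involution that preserves Lebesgue measure. It also preserves the distances between the anchors.

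Let $\tilde R$ be the orthogonal map of $\R^d$ that applies $R$ to all columns except the first. Then $a\circ\tilde R=a$, and $\tilde Rx_i=Rx_i$ for each anchor. Therefore
$$f_-(Rx_i)=a(\tilde Rx_i)+b_-(Rx_i)=f_+(x_i),$$
so $\Phi$ maps $F_+^{\otimes k}$ to $F_-^{\otimes k}$. For bounded measurable $\theta$, we also have
$$\int\theta\big((\|z-Rx_i\|)_{i\le k}\big)\,(a+b_-)(z)\,dz=\int\theta\big((\|z-x_i\|)_{i\le k}\big)\,(a+b_+)(z)\,dz.$$
To see this, substitute $z\to\tilde Rz$ in the term with $a$, and $z\to Rz$ in the term with $b_-$. Thus the one-pass view of $F_-$ from $\Phi(\bx)$ equals that of $F_+$ from $\bx$, and $\V_{k,1}(F_+)=\V_{k,1}(F_-)$.\\[5pt]
{\em The distributions are not congruent.} A congruence $U$ would map $K_+$ to $K_-$. Both bodies lie in the unit ball and contain two antipodal unit vectors. So the unit ball is their unique smallest enclosing ball, and $U$ is orthogonal. The set $M_l$ consists of the local maxima of $\sum_i\eta_i$ at which the value is $l$. Hence $UM_l=M_l$ for $l<L$, and $UM_L^+=M_L^-$.

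It follows that $U$ fixes every $we_1^\top$, and that $U(we_j^\top)=w'e_j^\top$ for some $w'$. Since $U(w(e_1+e_j)^\top)=we_1^\top+w'e_j^\top$ must have equal first and $j$th columns, $w'=w$. So $U$ is the identity on $\R^{m\times m}$, which contradicts $UM_L^+=M_L^-$. \hfill$\square$

\subsection{Proofs of Theorem~\ref{one} and Proposition~\ref{dense}}
{\sc Proof of Theorem~\ref{one}.} Let $h'$ be the smoothing of $F'$. Both $h$ and $h'$ are analytic in $x$, and $h(x,\cdot)$ is a function of the distance profile at $x$. By {\bf (A1)}, there are $t_1,\ldots,t_d$ such that $H=(h(\cdot,t_j))_{j\le d}$ has a nonsingular Jacobian at one point, and hence almost everywhere. Define $H'$ from $h'$ with the same $t_j$.

By Sard's theorem, the critical values of $H'$ form a null set, and so does their preimage under $H$. Cover the regular points of $H$ and of $H'$ by countably many balls on which these maps are diffeomorphisms. Taking connected components of the domains, we obtain countably many analytic diffeomorphisms $\varphi=(H')^{-1}\circ H$, each defined on a connected open set $O$. For almost every $x$, each solution $y$ of $H'(y)=H(x)$ equals $\varphi(x)$ for one of them.

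(a) The set of all plots of $F'$ is $\sigma$-compact, and the law of $(m_{12},u_{12})$ under $F$ is absolutely continuous on $\R^d\times S^{d-1}$. Suppose the two laws in (a) are not singular. Then, for a set of $(x,u)$ of positive measure, the plot of $F$ at $(x,u)$ equals the plot of $F'$ at some $(y,v)$. A plot determines the distance profiles at all points of its axis, so $h(x+su,\cdot)=h'(y+sv,\cdot)$ for all $s$. If $y=\varphi(x)$, this gives $D\varphi(x)u=v$. Thus, for one of the maps $\varphi$, both
\begin{align}\label{heat}
h(x,t)=h'(\varphi(x),t)\quad\text{for all }t>0
\end{align}
and $\|D\varphi(x)u\|^2=1$ hold on a subset of $O\times S^{d-1}$ of positive measure. By analyticity they hold on all of it. So $D\varphi$ is orthogonal on $O$.

(b) Suppose the two laws in (b) are not singular. The same argument gives a map $\varphi$ satisfying (\ref{heat}) on $O$. Put $\zeta=\varphi^{-1}$. Both $h$ and $h'=h(\zeta(\cdot),\cdot)$ solve the heat equation $\partial_th=\Delta h$. By the chain rule,
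$$\tr\big[(D\zeta\,D\zeta^\top-I)\,\nabla^2h(\zeta,t)\big]+\langle\Delta\zeta,\nabla h(\zeta,t)\rangle=0\quad\text{for all }t>0.$$
By analyticity, the independence in {\bf (A2)} holds at almost every $x$. So again $D\varphi$ is orthogonal on $O$.

In both cases, $\varphi$ is the restriction of a rigid motion. Then (\ref{heat}) extends to $\R^d$ by analyticity, and $F'$ is congruent to $F$. This is a contradiction. \hfill$\square$\\

\noindent{\sc Proof of Proposition~\ref{dense}.} Let $g_1,\ldots,g_D$ be the derivatives listed in {\bf (A2)}. The assumption says that some determinant $\det(g_i(x,t_j))_{i,j\le D}$ is nonzero. Its entries are $F$-integrals of bounded continuous functions, which gives openness.

Suppose that {\bf (A2)} fails for a polytope $K$ as in the statement. Take a largest minor of $(g_i(x,t_j))$, over all choices of the $t_j$, that does not vanish identically in $x$. Add one more function and a variable time $t$, and expand the resulting zero determinant along the new column. This gives an analytic symmetric matrix function $A$ and an analytic vector function $b$, not both identically zero, with
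$$\tr\big[A(x)\nabla^2h(x,t)\big]+\langle b(x),\nabla h(x,t)\rangle=0\quad\text{for all }x,t.$$
Consider a facet with outer unit normal $n$. Let $x\notin K$ have its nearest point of $K$ in the relative interior of this facet, at distance $s$. The part of the supporting halfspace that lies outside $K$ has distance greater than $s$ from $x$. So, as $t\to0$, we may replace $K$ by this halfspace, up to an error exponentially smaller than $e^{-s^2/4t}$. After division by $(4\pi t)^{-1/2}e^{-s^2/4t}/{\rm vol}(K)$, the equation becomes
$$\frac{s}{2t}\,n^\top A(x)n-\langle b(x),n\rangle=o(1).$$
Hence $n^\top An$ and $\langle b,n\rangle$ vanish on an open set, and so everywhere. As this holds for all facets, $A\equiv0$ and $b\equiv0$, a contradiction.

Such polytopes are dense among convex bodies. Indeed, approximate a body by a smooth, strictly convex one, and circumscribe polytopes with many facet normals in general position. Finally, let $F_0$ be uniform on such a polytope. For any $F$, a suitable determinant for $(1-\epsilon)F+\epsilon F_0$ is a polynomial in $\epsilon$ that is nonzero at $\epsilon=1$. So this mixture satisfies {\bf (A2)} for all small $\epsilon>0$. \hfill$\square$

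\subsection{Proofs of Theorems~\ref{matrix} and \ref{rows}}
{\sc Proof of Theorem~\ref{matrix}.} Let $f$ and $f'$ be the densities. By (\ref{ends}),
\begin{align}\label{mid}
f\big(\tfrac{x_i+x_j}2\big)=f'\big(\tfrac{x'_i+x'_j}2\big),\qquad i\ne j.
\end{align}
Put $\omega(v)=\sup_z|f(z+v/2)-f(z)|$, and define $\omega'$ from $f'$. By density, $\omega(x_i-x_j)$ is the supremum of $|f(\frac{x_i+x_l}2)-f(\frac{x_j+x_l}2)|$ over $l\ne i,j$. So $\omega(x_i-x_j)=\omega'(x'_i-x'_j)$.

The function $\omega$ is even, subadditive and Lipschitz. Since $f$ vanishes at infinity, $\omega(v)>0$ for $v\ne0$, and $\omega(v)\to\sup f$ as $\|v\|\to\infty$. Hence $\omega(v)\to0$ if and only if $v\to0$, and the same holds for $\omega'$. So $x_i\mapsto x'_i$ extends to a bijection $\varphi$ of $\R^d$ that is uniformly continuous in both directions and satisfies $\omega'(\varphi(x)-\varphi(y))=\omega(x-y)$.

By subadditivity, $\nu(v)=\lim_{t\downarrow0}\omega(tv)/t=\sup_{t>0}\omega(tv)/t$ exists and is a norm. The functions $v\mapsto\omega(tv)/t$ are equi-Lipschitz, so $\omega(v)/\nu(v)\to1$ as $v\to0$. Define $\nu'$ likewise. Cutting a segment into short pieces gives $\nu'(\varphi(x)-\varphi(y))\le\nu(x-y)$, and equality follows by symmetry. The Mazur--Ulam theorem states that a surjective isometry between real normed spaces is affine. Thus $\varphi(x)=Ax+b$. Now (\ref{mid}) gives $f=f'\circ\varphi$. So $|\det A|=1$, and $\varphi$ maps $F$ to $F'$.

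It remains to show that $A$ is orthogonal. Let $\beta(x,u)$ be the smaller of the $F$-masses on the two sides of the hyperplane through $x$ with normal $u$. The preimage under $\varphi$ of a hyperplane with normal $Au$ has normal $A^\top Au$. So $q_{ij}(1)=q'_{ij}(1)$, together with (\ref{ends}) and continuity, gives $\beta(x,u)=\beta(x,A^\top Au)$ for all $x$ and $u\ne0$. Since $f>0$, the set $\{x:\beta(x,u)=\frac12\}$ is a single hyperplane with normal $u$. Thus every $u$ is an eigenvector of $A^\top A$. As $|\det A|=1$, we get $A^\top A=I$.

For the last assertion, couple the two samples so that their arrays coincide. Both samples are almost surely dense. \hfill$\square$\\

\noindent{\sc Proof of Theorem~\ref{rows}.} Identify $\R^8$ with the pairs $(a,b)$ of quaternions. Let $S_1(a,b)=(a,-b)$, and let $S_2,\ldots,S_5$ be the maps $(a,b)\mapsto(qb,\bar qa)$ for $q=1,{\rm i},{\rm j},{\rm k}$. These are symmetric, traceless, pairwise anticommuting involutions with product $-I$. On $\R^{16}$ consider the two systems
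$$P_i=S_i\oplus S_i\qquad\text{and}\qquad P_i=S_i\oplus(-S_i),\qquad i=1,\ldots,5.$$
For each of them, put $P_0=I$, $\theta(x,y)=(x^\top P_iy)_{0\le i\le5}$ and $Q(x)=\sum_{i=1}^5(x^\top P_ix)^2$. Take the density proportional to $\exp\{-\frac12(\|x\|^4+\epsilon Q(x))^{1/2}\}$. It is positive and Lipschitz, and it is log-concave for small $\epsilon>0$.

Let $B$ and $C$ lie in the span of $P_0,\ldots,P_5$, with $C$ positive definite. By the anticommutation relations, $C^{-1}$ and $BC^{-1}B$ also lie in this span. Their coefficients, and $\det C$, are given by the same formulas for both systems. We use the identity
$$\int e^{\langle v,z\rangle-z^\top Cz/2}\,dz=(2\pi)^8(\det C)^{-1/2}e^{v^\top C^{-1}v/2}$$
with $v=0$, with $v=Bx_1$, and with $v=t_1x_1+t_2x_2$. By uniqueness of Laplace transforms, the image of Lebesgue measure under
\begin{itemize}
\item[(a)] $z\mapsto\theta(z,z)$ is the same for both systems;
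\item[(b)] $z\mapsto(\theta(x_1,z),\theta(z,z))$ is the same function of $\theta(x_1,x_1)$ for both;
\item[(c)] $z\mapsto(\langle x_1,z\rangle,\langle x_2,z\rangle,\theta(z,z))$ is the same function of $\Theta=(\theta(x_a,x_b))_{a,b\le2}$ for both.
\end{itemize}
By (a), the two densities are the same function of $\theta(z,z)$, and $\theta(X_1,X_1)$ has the same law under both. By (b), the conditional law of $\Theta$ given $X_1$ is a common function of $\theta(X_1,X_1)$. By (c), $V_1(X_1,X_2)$ is a common function of $\Theta$. This proves the asserted equality in distribution.

A congruence would fix the mode $0$, and so it would be an orthogonal map carrying one quartic $Q$ to the other. For any symmetric matrix $B$ we have
$$\tr\big(B\nabla^2Q(x)\big)=4x^\top(\mathcal LB)x,\qquad\text{where}\quad\mathcal LB=\sum_{i=1}^5\big[\tr(P_iB)P_i+2P_iBP_i\big].$$
So the two operators $\mathcal L$ would have the same spectrum. For the first system, the maps $B\mapsto P_iBP_i$ are five commuting self-adjoint involutions whose product is the identity. Their sum is therefore at least $-3$, and $\mathcal L\ge-6$. For the second system, the matrix $B$ that exchanges the two copies of $\R^8$ satisfies $\mathcal LB=-10B$. This is a contradiction. \hfill$\square$

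\subsection{Proofs of the two lemmas}\label{technical}
{\sc Proof of Lemma~\ref{flat}.} First fix $\bx$ such that $\dim\M_{J-1}$ is maximal and the conclusion of (T3) holds for $j=J-1$. Almost every $\bx$ qualifies. We show that $C=\nabla^3T(x_1)$ vanishes on $N\times N\times N$.\\[5pt]
{\em Step 1: Relations can be differentiated in the directions of $N$.} Let $\partial$ denote the derivative at $\bx$ with respect to one variable $x_a$ in a direction $n\in N$. By (T1) and (T2), $\partial\tau\in N$ for every vector term $\tau$ in $J$ variables. Hence
\begin{align}\label{stationary}
\partial\langle\tau,\tilde\tau\rangle=0\quad\text{for all such terms }\tau,\tilde\tau.
\end{align}
Let $B$ be a linear combination, with constant coefficients, of matrix terms in $x_1,\ldots,x_{J-1}$. We claim that
\begin{align}\label{relation}
B(\bx)=0\quad\Longrightarrow\quad\partial B=0.
\end{align}
Choose matrix terms $B_i$ whose values form a basis of $\M_{J-1}(\bx)$. By maximality of the dimension, they remain a basis near $\bx$. There, $B=\sum\lambda_iB_i$ with analytic functions $\lambda_i$ that vanish at $\bx$. So $\partial B=\sum(\partial\lambda_i)B_i(\bx)$ lies in $\M_{J-1}$. By (\ref{stationary}) and $B(\bx)=0$,
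$$0=\partial\langle B\tau,\tilde\tau\rangle=\langle(\partial B)\tau,\tilde\tau\rangle.$$
Thus $\partial B$ vanishes on $W_J$, and (T3) gives (\ref{relation}).

We now extend matrices, forms and directions $n$ complex linearly, and $^\top$ continues to denote the plain transpose. Then (\ref{relation}) remains valid. It implies that, for $B$ as above and $y,z\in\CC^d$,
\begin{align}\label{kernel}
B(\bx)y=0\ \text{ and }\ B(\bx)^\top z=0\quad\Longrightarrow\quad z^\top(\partial B)y=0.
\end{align}
Indeed, $\M_{J-1}\otimes\CC$ is a sum of full matrix algebras. So there is a linear combination $A$ of matrix terms in $x_1,\ldots,x_{J-1}$ with $BAB=B$ at $\bx$. Applying (\ref{relation}) to $BAB-B$ gives $\partial B=(\partial B)AB+B\,\partial(AB)$, and (\ref{kernel}) follows.\\[5pt]
{\em Step 2: Doubling.} Call $(S_1,S_2,S_3)$ an \emph{active triple of level $j$} if each $S_i\subset N\otimes\CC$ is an irreducible module for $\M_j\otimes\CC$, and $C$ does not vanish on $S_1\times S_2\times S_3$. Its \emph{size} is the product of the three dimensions. We claim that, for $1\le j\le J-5$, each active triple of level $j+4$ contains an active triple of level $j$ of at most half its size.

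Let $(S'_1,S'_2,S'_3)$ be active of level $j+4$. As $C$ is symmetric, we may assume that its dimensions satisfy $l'_1\ge l'_2\ge l'_3$. Decompose each $S'_i$ into irreducible modules of level $j$. This gives an active triple of level $j$, say $S_i\subset S'_i$, with dimensions $l_i$.

Let $\mathcal E$ be the span of the trilinear forms $C(B_1\cdot,B_2\cdot,B_3\cdot)$ with $B_i\in\M_j\otimes\CC$. By Burnside's theorem, a complex matrix algebra induces every linear map on each of its irreducible modules. Taking maps of rank one on each $S_i$, we see that every trilinear form on $S_1\times S_2\times S_3$ is the restriction of an element of $\mathcal E$. Choose a subspace $\mathcal E_0\subset\mathcal E$ of dimension $l_1l_2l_3$ on which this restriction is injective.

For $E_1,\ldots,E_4\in\mathcal E_0$, define a matrix $B$ by
$$z^\top By=\sum_{a=1}^4E_a(x_{j+a},y,z).$$
A form $C(B_1\cdot,B_2\cdot,B_3\cdot)$ in position $a$ contributes $B_3^\top T_2(x_1;B_1x_{j+a})B_2$, where the $B_i$ involve only $x_1,\ldots,x_j$. So $B$ is the value at $\bx$ of a linear combination of matrix terms in $x_1,\ldots,x_{j+4}$. The derivative of this combination with respect to $x_{j+a}$ in direction $n$ satisfies $z^\top(\partial B)y=E_a(n,y,z)$.

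Consider the linear map
$$\mathcal E_0^4\to{\rm End}(S'_2)\oplus{\rm End}(S'_3),\qquad(E_1,\ldots,E_4)\mapsto\big(B|_{S'_2},\,B^\top|_{S'_3}\big).$$
If the image of $(E_1,\ldots,E_4)$ is zero, then (\ref{kernel}) shows that each $E_a$ vanishes on $S_1\times S_2\times S_3$, and so $E_a=0$. The map is therefore injective, and
$$4\,l_1l_2l_3\le(l'_2)^2+(l'_3)^2\le2\,l'_1l'_2l'_3.$$
This proves the claim.

If $C$ did not vanish on $N\times N\times N$, there would be an active triple of level $J-1$. Its size is at most $d^3$. We have $J-1=4s+1$ with $s=\lfloor3\log_2d\rfloor+1$. Applying the claim $s$ times gives an active triple of size at most $2^{-s}d^3<1$, which is impossible.\\[5pt]
{\em Step 3: All $\bx$ and all $w$.} The subspace $N$ depends continuously on $\bx\in\Omega(T)$. So $\nabla^3T(x_1)$ vanishes on $N\times N\times N$ for every $\bx\in\Omega(T)$.

The values of the vector terms are dense in $W_J$, so $W_J$ is closed under $T_1$. Replace $x_1$ by a nearby point $w\in W_J$. The new tuple lies in $\Omega(T)$, and the subspace it generates is contained in $W_J$. The dimensions are equal, so the two subspaces coincide. Thus $\nabla^3T(w)$ vanishes on $N\times N\times N$ for all $w\in W_J$ near $x_1$, and by analyticity for all $w\in W_J$. \hfill$\square$\\

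\noindent{\sc Proof of Lemma~\ref{unique}.} Replacing $T'$ by $T'\circ U$, we may assume that $U=I$ and $\bx'=\bx$. We show by induction on $r$ that every term has the same Taylor polynomial of degree $r$ at $\bx$ under $T$ and $T'$. For $r=0$ this is the hypothesis. Suppose it holds for $r$.

Choose vector terms $\tau_1,\ldots,\tau_p$ whose values at $\bx$ form a basis of $W_J$. Since $\bx\in\Omega(T)\cap\Omega(T')$, they remain a basis near $\bx$, under both $T$ and $T'$. In both cases, the orthogonal projection onto $W_J$ is $\Pi=\sum g^{il}\tau_i\tau_l^\top$, where $(g^{il})$ is the inverse of the Gram matrix of the $\tau_i$. Put $\Pi^\perp=I-\Pi$.

Let $C=T_3(\sigma_0;\sigma_1,\ldots,\sigma_q)$, where the $\sigma_i$ are vector terms. Differentiating the identity in Lemma~\ref{flat} with respect to $w\in W_J$ shows that $C$ vanishes on $N\times N\times N$ throughout $\Omega(T)$. So, near $\bx$,
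$$C=C(\Pi\cdot,\cdot,\cdot)+C(\Pi^\perp\cdot,\Pi\cdot,\cdot)+C(\Pi^\perp\cdot,\Pi^\perp\cdot,\Pi\cdot).$$
The form $C$ is symmetric, and each $C(\tau_i,\cdot,\cdot)$ is a matrix term. Thus the right-hand side is an analytic function of finitely many terms, and it is the same function for $T$ and $T'$. By the induction hypothesis, $C$ has the same Taylor polynomial of degree $r$ under both.

By (T2) and the chain rule, the first derivatives of all terms are fixed polynomial expressions in matrix terms and such forms $C$. So the first derivatives agree to degree $r$, and the terms agree to degree $r+1$. This completes the induction.

By analyticity, all terms agree everywhere. Applied to the term $T_1(x_1)=\nabla T(x_1)$, this is the assertion. \hfill$\square$

\section{References}
\begin{description}
\item Babai, L. (1981): On the order of uniprimitive permutation groups. {\em Ann. of Math.} {\bf 113}, 553--568.
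\item Boutin, M. and Kemper, G. (2004): On reconstructing $n$-point configurations from the distribution of distances or areas. {\em Adv. Appl. Math.} {\bf 32}, 709--735.
\item Cai, J.-Y., F\"urer, M. and Immerman, N. (1992): An optimal lower bound on the number of variables for graph identification. {\em Combinatorica} {\bf 12}, 389--410.
\item Chandler, G. and Polonik, W. (2018): Multiscale geometric feature extraction for high-dimensional and non-Euclidean data with applications. arXiv:1811.10178.
\item Chen, S., Lim, S., M\'emoli, F., Wan, Z. and Wang, Y. (2022): Weisfeiler--Lehman meets Gromov--Wasserstein. {\em Proc. 39th Int. Conf. Machine Learning.}
\item Delle Rose, V., Kozachinskiy, A., Rojas, C., Petrache, M. and Barcel\'o, P. (2023): Three iterations of $(d-1)$-WL test distinguish non isometric clouds of $d$-dimensional points. {\em Adv. Neural Inf. Process. Syst.} {\bf 36}.
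\item Dubey, P., Chen, Y. and M\"uller, H.-G. (2024): Metric statistics: Exploration and inference for random objects with distance profiles. {\em Ann. Statist.} {\bf 52}, 757--792.
\item Ferus, D., Karcher, H. and M\"unzner, H.-F. (1981): Cliffordalgebren und neue isoparametrische Hyperfl\"achen. {\em Math. Z.} {\bf 177}, 479--502.
\item Fukunaga, K. and Hostetler, L. (1975): The estimation of the gradient of a density function, with applications in pattern recognition. {\em IEEE Trans. Inform. Theory} {\bf 21}, 32--40.
\item Gordon, C.S. (1993): Isospectral closed Riemannian manifolds which are not locally isometric. {\em J. Differential Geom.} {\bf 37}, 639--649.
\item Gromov, M. (1999): {\em Metric Structures for Riemannian and Non-Riemannian Spaces.} Birkh\"auser.
\item Mallows, C.L. and Clark, J.M.C. (1970): Linear-intercept distributions do not characterize plane sets. {\em J. Appl. Probab.} {\bf 7}, 240--244.
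\item M\'emoli, F. (2011): Gromov--Wasserstein distances and the metric approach to object matching. {\em Found. Comput. Math.} {\bf 11}, 417--487.
\item M\'emoli, F. and Needham, T. (2022): Distance distributions and inverse problems for metric measure spaces. {\em Stud. Appl. Math.} {\bf 149}, 943--1001.
\item Mendes, R.A.E. and Radeschi, M. (2020): Laplacian algebras, manifold submetries, and the inverse invariant theory problem. {\em Geom. Funct. Anal.} {\bf 30}, 536--573.
\item Nagy, S. (2018): Halfspace depth does not characterize probability distributions. arXiv:1810.09207.
\item Panaretos, V.M. (2009): On random tomography with unobservable projection angles. {\em Ann. Statist.} {\bf 37}, 3272--3306.
\item Pozdnyakov, S.N. and Ceriotti, M. (2022): Incompleteness of graph neural networks for points clouds in three dimensions. {\em Mach. Learn.: Sci. Technol.} {\bf 3}, 045020.
\item Radeschi, M. (2014): Clifford algebras and new singular Riemannian foliations in spheres. {\em Geom. Funct. Anal.} {\bf 24}, 1660--1682.
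\item Widdowson, D. and Kurlin, V. (2023): Recognizing rigid patterns of unlabeled point clouds by complete and continuous isometry invariants with no false negatives and no false positives. {\em Proc. IEEE/CVF Conf. Computer Vision and Pattern Recognition.}
\end{description}
\end{document}
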